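\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}

\title{Clustered independence and excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\alpha_c(G)$ for the largest number of vertices of a graph $G$ that induce no component with more than $c$ vertices. We prove that every $n$-vertex graph without a $K_t$ minor satisfies $\alpha_c(G)\ge \frac{\sqrt c}{\sqrt c+Ct}\,n$ whenever $c\ge\log_2 t$, where $C$ is an absolute constant. For all $t\ge 5$ this is best possible up to the value of $C$. When $c$ has order at least $t^2$, the bound follows from the recent proof of the Alon--Seymour--Thomas separator conjecture. Below $t^2$ that theorem gives nothing, and we gain a factor of order $\sqrt c$ over the bound of Duchet and Meyniel. It follows that for $\log_2 n\le c\le n/12$, an $n$-vertex graph with an edge between any two disjoint sets of $c$ vertices has a complete minor of order $\Omega(n/\sqrt c)$, which is again best possible.
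\end{abstract}

\section{Introduction}

Fix a positive integer $c$. A set $S$ of vertices of a graph $G$ is \emph{$c$-clustered} if no component of $G[S]$ has more than $c$ vertices, and $\alpha_c(G)$ is the largest size of such a set. Thus $\alpha_1$ is the independence number. Knauer and Ueckerdt~\cite{KU} associate with a class $\mathcal G$ of graphs the ratio
\[
  x_{\mathcal G,c}=\inf\Big\{\frac{\alpha_c(G)}{|V(G)|}\colon G\in\mathcal G\Big\},
\]
and show that for graphs of treewidth at most $k$ it lies between $\frac{c}{c+k+1}$ and $\frac{c}{c+k}$. They close by discussing other classes, among them the proper minor-closed ones. For these the ratio tends to $1$ as $c$ grows~\cite{AST90,EM94}, and the question is how fast.

We study this question for the class $\mathcal M_t$ of graphs with no $K_t$ minor, and abbreviate $y_{t,c}=x_{\mathcal M_t,c}$. Both ends of the range of $c$ are classical. Finding $y_{t,1}$ is the independent set version of Hadwiger's problem, and $y_{t,1}=\Theta(1/t)$. For very large $c$ one is asking for the best separator theorem for $\mathcal M_t$. In between, taking the largest class of a clustered colouring does not help: for every $c$, some graph of treewidth $t-2$ cannot be partitioned into fewer than $t-1$ sets that are $c$-clustered (see~\cite{KU}).

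\subparagraph*{Our Results.}
Logarithms are binary unless a base is shown, and all constants hidden in $O$, $\Omega$ and $\Theta$ are absolute. We determine the order of both $y_{t,c}$ and $1-y_{t,c}$ as soon as $c\ge\log t$.

\begin{theorem}\label{thm:main}
There are constants $\delta,C>0$ such that the following hold for every $t\ge5$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $y_{t,c}\le \dfrac{\sqrt c}{\sqrt c+\delta t}$ for every $c\ge1$.
\item $y_{t,c}\ge \dfrac{\sqrt c}{\sqrt c+Ct}$ for every $c\ge\log t$.
\item $y_{t,c}\ge \dfrac{\sqrt c}{Ct(\log t)^{1/4}}$ for every $c<\log t$.
\end{enumerate}
\end{theorem}

For $c=\Omega(t^2)$, part~(b) comes from the separator theorem quoted below. The new range is $c=o(t^2)$, where almost all vertices may have to be deleted. We handle it by a sufficient condition for large complete minors. Let $h(G)$ be the largest order of a complete minor of $G$.

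\begin{theorem}\label{thm:minor}
There is a constant $\varepsilon>0$ such that for all real $q\ge4$ and all integers $c\ge\frac12\log q$, every non-empty graph $G$ with $\alpha_c(G)\le |V(G)|/q$ satisfies $h(G)\ge\varepsilon q\sqrt c$.
\end{theorem}

Nothing is assumed here about the order, the degrees or the connectivity of $G$. The following special case is sharp by Proposition~\ref{prop:random}.

\begin{corollary}\label{cor:holes}
Let $\log n\le c\le n/12$. If any two disjoint sets of $c$ vertices of an $n$-vertex graph $G$ are joined by an edge, then $h(G)=\Omega(n/\sqrt c)$.
\end{corollary}

A proof of Theorem~\ref{thm:minor} has to avoid two logarithmic losses. First, the hypothesis readily gives a subgraph in which small sets expand by a factor of order $q$. This alone falls short by $\sqrt{\log q}$, as random $q$-regular graphs show. An exchange argument on a largest $c$-clustered set recovers this factor. Second, connecting prescribed vertices into a branch set costs about $\log_q c$ further vertices for each of them. We therefore first merge vertices into larger pieces, in rounds of summable cost, without ever creating a parallel edge.

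For $c<\log t$ we do not obtain the exact order. A factor of at most $O((\log t)^{1/4})$ remains between (a) and~(c). No attempt is made to optimise constants.

\subparagraph*{Organisation of the paper.}
Section~\ref{sec:prelim} treats large $c$ and collects facts on expanders. Section~\ref{sec:upper} contains the constructions for Theorem~\ref{thm:main}(a). The main argument is in Section~\ref{sec:expanders}, which finds complete minors in expanders. Section~\ref{sec:general} deduces Theorem~\ref{thm:minor}, Corollary~\ref{cor:holes} and the rest of Theorem~\ref{thm:main}. Section~\ref{sec:other} turns to graphs on surfaces.

\subparagraph*{Related Work.}
We use three results on complete minors.

\begin{theorem}[Duchet and Meyniel~\cite{DM82}]\label{thm:DM}
Every $n$-vertex graph $G$ has $\alpha_1(G)\ge n/(2h(G))$.
\end{theorem}

\begin{theorem}[Kostochka~\cite{Kos84}, Thomason~\cite{Tho84}]\label{thm:KT}
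Every graph $G$ of average degree at least $z\ge2$ has $h(G)=\Omega(z/\sqrt{\log z})$.
\end{theorem}

Alon, Seymour and Thomas~\cite{AST90} found balanced separators of size $t^{3/2}\sqrt n$ in $\mathcal M_t$ and conjectured that $O(t\sqrt n)$ suffices. After a series of improvements, including~\cite{PRS94,Le26}, the conjecture was proved by Lin~\cite{Lin26} and by Conroy, Le and Spalding-Jamieson~\cite{CLS26}.

\begin{theorem}[Lin~\cite{Lin26}]\label{thm:sep}
For $t\ge3$, every $n$-vertex graph in $\mathcal M_t$ has a set of at most $14t\sqrt n$ vertices whose deletion leaves no component with more than $2n/3$ vertices.
\end{theorem}

Theorem~\ref{thm:sep} is vacuous for graphs with at most $t^2$ vertices, so it cannot produce components below that size. For $c\le t^2$, Theorem~\ref{thm:main}(b) improves the bound $y_{t,c}\ge 1/(2t)$ from Theorem~\ref{thm:DM} by a factor of order $\sqrt c$.

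The work closest to Theorem~\ref{thm:minor} concerns minors in expanders. Krivelevich and Sudakov~\cite{KS09} consider $n$-vertex graphs in which all sets of size up to $\Omega(n/q)$ expand by a factor $q$. They find a minor of average degree $\Omega(\sqrt{nq\log q/\log n})$, which gives Corollary~\ref{cor:holes} up to a factor $O(\log n)$. Krivelevich and Nenadov~\cite{KN} prove the sharp bound $h(G)=\Omega(\sqrt{nd/\log d})$ for graphs of maximum degree $d$ with strong edge expansion. Our hypothesis includes neither a degree bound nor edge expansion. From~\cite{PRS94,KS09,KN} we take the idea of building branch sets one at a time while discarding sets that expand poorly.

\section{Expanders and a first observation}\label{sec:prelim}

Graphs are finite and simple unless stated otherwise. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Put $N[X]=X\cup N(X)$ and $\alpha_c(X)=\alpha_c(G[X])$. Two disjoint vertex sets \emph{touch} if an edge joins them, and are \emph{anticomplete} otherwise.

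The usual recursion turns Theorem~\ref{thm:sep} into a bound for large $c$.

\begin{observation}\label{obs:large}
For $t\ge3$ and $c\ge1$ we have $y_{t,c}\ge1-77t/\sqrt c$.
\end{observation}
\begin{proof}
While some component has $n'>c$ vertices, delete the set given by Theorem~\ref{thm:sep} and charge $14t/\sqrt{n'}$ to each vertex of the component. The successive components containing a given vertex shrink by a factor of at least $3/2$. Its total charge is therefore at most $\frac{14t}{\sqrt c}\sum_{i\ge0}(2/3)^{i/2}\le 77t/\sqrt c$.
\end{proof}

For $\ell\ge1$, an $n$-vertex graph is an \emph{$\ell$-expander} if $|N(X)|\ge|X|/\ell$ whenever $|X|\le n/2$. Such a graph is connected.

\begin{lemma}\label{lem:basic}
Let $G$ be an $n$-vertex $\ell$-expander.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|X|\le 2n/3$, then $|N(X)|\ge|X|/(4\ell)$.
\item If no component of $G-S$ has more than $2n/3$ vertices, then $|S|\ge n/(12\ell)$.
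\item If $f\colon V(G)\to\mathbb Z$ changes by at most $1$ along each edge, then its value at a uniformly random vertex has variance at most $8\ell^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume $|X|>n/2$. The set $X'=V(G)\setminus N[X]$ has $N(X')\subseteq N(X)$, so $|X'|\le\ell|N(X)|$. Hence $|X|/2\le n-|X|=|X'|+|N(X)|\le2\ell|N(X)|$.

(ii) We may assume $|S|\le n/12$. It suffices to find a union $X$ of components of $G-S$ with $n/4\le|X|\le n/2$, since $N(X)\subseteq S$. If some component has more than $n/2$ vertices, take all the others. Otherwise collect components, largest first, until they contain at least $n/4$ vertices.

(iii) Let $z$ be an integer median of $f$, and put $\theta=\ell/(\ell+1)$ and $X_j=\{v\colon f(v)\ge z+j\}$. Then $|X_1|\le n/2$ and $N[X_{j+1}]\subseteq X_j$, so $|X_j|\le\theta^{j-1}n/2$ for $j\ge1$. The same holds below the median. Thus
\[
 \E(f-z)^2\le\sum_{j\ge1}(2j-1)\theta^{j-1}=\frac{1+\theta}{(1-\theta)^2}\le8\ell^2.\qedhere
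\]
\end{proof}

The next lemma finds a small connected set meeting many given sets. Krivelevich and Nenadov~\cite{KN} prove a lemma of this type for edge expanders, and connected hitting sets also appear in Lin's proof of Theorem~\ref{thm:sep}. We give a short proof of the form that we need.

\begin{lemma}\label{lem:hit}
Let $S_1,\dots,S_k$ be non-empty vertex sets in an $n$-vertex $\ell$-expander. Then some connected subgraph with at most $9\ell\big(\sum_i n/|S_i|\big)^{1/2}$ edges meets every $S_i$.
\end{lemma}
\begin{proof}
For a vertex $v$ and $I\subseteq[k]$, let $f(v,I)$ be the least number of edges of a connected subgraph that contains $v$ and meets $S_i$ for all $i\in I$. Fix $0<p<1$, and let $I$ contain each index independently with probability $p$. Put
\[
 g_i(v)=\E\big[f(v,I\cup\{i\})-f(v,I\setminus\{i\})\big],
\]
and note that $g_i(v)=0$ for $v\in S_i$. Write $\bar f(I)$ and $\bar g_i$ for the averages over $v$.

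The random variables $\chi_i=(\mathbf 1_{i\in I}-p)/\sqrt{p(1-p)}$ are orthonormal, and $\E[f(v,I)\chi_i]=\sqrt{p(1-p)}\,g_i(v)$. Bessel's inequality gives, for each $v$,
\[
 \E\big(f(v,I)-\bar f(I)\big)^2\ge p(1-p)\sum_i\big(g_i(v)-\bar g_i\big)^2 .
\]
Average this over $v$. Lemma~\ref{lem:basic}(iii) applies to each function $f(\cdot,I)$. On the right we keep only the terms with $v\in S_i$, and obtain
\[
 8\ell^2\ge p(1-p)\sum_i\frac{|S_i|}{n}\,\bar g_i^{\,2}.
\]
By the Margulis--Russo formula and the Cauchy--Schwarz inequality,
\[
 \frac{d}{dp}\,\E\bar f(I)=\sum_i\bar g_i\le\frac{\sqrt8\,\ell}{\sqrt{p(1-p)}}\Big(\sum_i\frac n{|S_i|}\Big)^{1/2}.
\]
Now integrate over $p$. Since $\bar f(\emptyset)=0$ and $\int_0^1(p(1-p))^{-1/2}dp=\pi<9/\sqrt8$, the average $\bar f([k])$ is at most the claimed bound.
\end{proof}

\section{Upper bounds for all $t$ and $c$}\label{sec:upper}

For small $c$ we use a random graph, with a first moment calculation similar to that in~\cite{FKO08}. Note first that
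\begin{equation}\label{eq:hole}
 \text{if $G$ has no two anticomplete sets of size $c$, then $\alpha_c(G)<3c$.}
\end{equation}
Indeed, given a $c$-clustered set of size at least $3c$, collect its components until they contain at least $c$ vertices. Fewer than $2c$ vertices are collected, so more than $c$ remain.

\begin{proposition}\label{prop:random}
For $n\ge4c$ there is an $n$-vertex graph $G$ with no two anticomplete sets of size $c$ and with $h(G)<7n/\sqrt c$.
\end{proposition}
\begin{proof}
Let $q=n/c$, and include each edge independently with probability $p=1-q^{-6/c}$. Then $np\le6q\ln q$. The expected number of anticomplete pairs of sets of size $c$ is at most $(eq)^{2c}q^{-6c}<\frac12$.

Let $t=\lceil7n/\sqrt c\,\rceil$. A $K_t$ minor gives a rooted forest in $G$ whose $t$ components pairwise touch. A rooted forest is specified by declaring each vertex to be unused, a root, or the child of some vertex. So the sum of $p^{|E(T)|}$ over all possible rooted forests $T$ is at most $(2+np)^n\le e^{3n\sqrt q}$.

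Fix such a forest with $t$ components. At least $t/2$ of them have at most $2n/t$ vertices. They form at least $t^2/10\ge4nq$ pairs, and each pair is anticomplete with probability at least $(1-p)^{4n^2/t^2}\ge q^{-1/2}$. These events are independent of each other and of the edges of the forest. Hence $G$ has a $K_t$ minor with probability at most $e^{3n\sqrt q}e^{-4n\sqrt q}<\frac12$.
\end{proof}

For large $c$ we use a standard source of graphs on surfaces without small separators; compare~\cite{GHT84,DEW17}.

\begin{proposition}\label{prop:grids}
If $5\le t<35\sqrt c$, then $1-y_{t,c}=\Omega(t/\sqrt c)$.
\end{proposition}
\begin{proof}
Let $k=\max\{1,\lfloor(t-4)^2/25\rfloor\}$ and $s=\lceil\sqrt{3c/k}\,\rceil=O(\sqrt c/t)$. There is a $k$-vertex $\ell_1$-expander $H$ of maximum degree at most $4$, where $\ell_1$ is an absolute constant. One can take a random $4$-regular graph for large $k$~\cite{Bol88}, and a path for small $k$.

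Draw $k$ disjoint $s\times s$ grids on the sphere, one for each vertex of $H$. For each edge of $H$, join two previously unused sides of the corresponding grids by a perfect matching that runs without crossings over a new handle. The resulting graph $G$ is planar if $k=1$. Otherwise its genus is at most $2k<(t-3)(t-4)/12$, which is less than the genus of $K_t$. So $G\in\mathcal M_t$.

Delete fewer than $ks/(48\ell_1)$ vertices of $G$. Fewer than $k/(12\ell_1)$ grids lose at least $s/4$ vertices. By Lemma~\ref{lem:basic}(ii), more than $2k/3$ of the other grids correspond to a connected subgraph of $H$. In each of them, the intact rows and columns form a connected set of more than $3s^2/4$ vertices, which contains more than $3s/4$ vertices of each side. For adjacent grids these sets touch. So a component with more than $ks^2/2>c$ vertices remains. As $G$ has $ks^2$ vertices, $1-y_{t,c}\ge1/(48\ell_1s)$.
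\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We must show that $1/y_{t,c}-1=\Omega(t/\sqrt c)$. For $t<35\sqrt c$ this follows from Proposition~\ref{prop:grids}. Otherwise let $q=\lfloor t/(7\sqrt c)\rfloor\ge5$. Proposition~\ref{prop:random} with $n=qc$, together with~\eqref{eq:hole}, gives $1/y_{t,c}-1\ge q/3-1\ge2q/15$.
\end{proof}

\section{The case of expanders}\label{sec:expanders}

In the following statement we can afford to lose any fixed power of $\ell$, but no factor that grows with $q$ or $c$.

\begin{proposition}\label{prop:expander}
There is a constant $\ell_0$ with the following property. Let $\ell\ge\ell_0$ be an integer, let $q\ge\ell^{100}$, and let $c\ge\frac12\log q$. If $G$ is an $\ell$-expander on $n\le2^\ell qc$ vertices with $\alpha_c(G)\le n/q$, then $h(G)\ge\sqrt{nq}/\ell^{10}$.
\end{proposition}

Fix such a non-empty graph $G=(V,E)$ for the rest of this section. Numerical estimates will use without comment that $\ell_0$ is large and $q\ge\ell^{100}$. Every set of at most $c$ vertices is $c$-clustered, so $n\ge qc$. Put
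\[
 d=\Big\lfloor\frac{q\log q}{16\ell}\Big\rfloor,\qquad \rho=\ell^{-7},\qquad D=2\rho d,\qquad \lambda=\frac q{\ell^3}.
\]
Then $\sqrt q\le D\le q\log q$ and $\sqrt q\le\lambda\le q$.

We first find a nearly regular subgraph $F$ and a sparse set of terminals in it. Edges of $F$ between terminals will supply most adjacencies of the minor. The other vertices form a reservoir from which we take connecting paths.

\subsection{Many edges from an exchange argument}

Tur\'an's theorem would give degrees of order $q$. The additional factor $\log q$ in $d$ comes from an averaging step like the one in the proof of the Erd\H os--Stone theorem~\cite{ES46}.

\begin{lemma}\label{lem:F}
The graph $G$ has a subgraph $F$ with at least $nd/8$ edges and all degrees between $d/8$ and $d$.
\end{lemma}
\begin{proof}
Let $F_0$ be an edge-maximal spanning subgraph of maximum degree at most $d$, and let $W$ be its set of vertices of degree less than $d$. By maximality, $G[W]$ is a subgraph of $F_0$. We claim that $|W|<n/2$.

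Suppose not, and let $X$ be a largest $c$-clustered subset of $W$. Then $c\le|X|\le n/q\le2^\ell c$. Put $\kappa=4d/q$, so that $\kappa\le(\log q)/(4\ell)\le c/2$. At most $dn/q$ edges join $X$ to $W\setminus X$. Hence at most $n/4$ vertices of $W\setminus X$ have more than $\kappa$ neighbours in $X$. The set $Y$ of the other vertices of $W\setminus X$ has size at least $n/4-n/q\ge n/5$.

Choose $Z\subseteq X$ uniformly among the subsets of size $c-1$. If $y\in Y$ has $j\le\kappa$ neighbours in $X$, then they all lie in $Z$ with probability at least
\[
 \Big(\frac{c-j}{|X|}\Big)^j\ge2^{-(\ell+1)\kappa}\ge q^{-1/2}.
\]
Since $|Y|q^{-1/2}\ge c\sqrt q/5\ge c$, for some choice of $Z$ there is a set $Y'\subseteq Y$ of size $c$ that is anticomplete to $X\setminus Z$. Then $(X\setminus Z)\cup Y'$ is a $c$-clustered subset of $W$ of size $|X|+1$, a contradiction.

Thus $F_0$ has at least $nd/4$ edges. Repeatedly deleting vertices of degree less than $d/8$ removes at most $nd/8$ edges and leaves the required graph $F$.
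\end{proof}

\begin{lemma}\label{lem:U}
There is a set $U\subseteq V(F)$ with $\rho n/64\le|U|\le16\rho n$ such that every vertex of $F$ has between $D/32$ and $D$ of its $F$-neighbours in $U$.
\end{lemma}
\begin{proof}
Select each vertex of $F$ independently with probability $\rho$. The number of selected $F$-neighbours of a vertex has mean between $D/16$ and $D/2$. By Chernoff's bound it lies outside $[D/32,D]$ with probability at most $2e^{-D/128}$. Each such event is mutually independent of all but at most $d^2$ others. As $D\ge\sqrt q$ and $d\le q^2$, the Lov\'asz Local Lemma~\cite{AS} gives a set $U$ for which none of them occurs.

Now count the pairs $(u,v)$ with $u\in U$ and $uv\in E(F)$. Since $n/4\le|V(F)|\le n$, we get $|U|d\ge\frac n4\cdot\frac D{32}$ and $|U|d/8\le nD$. These are the bounds on $|U|$.
\end{proof}

We fix $F$ and $U$, and call the vertices of $U$ \emph{terminals}.

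\subsection{The reservoir}

We maintain a shrinking set $R\subseteq V$, the \emph{reservoir}, starting with $R=V$. Neighbourhoods in $G[R]$ carry the subscript $R$. To \emph{spend} a subset of $R$ means to delete it from $R$, and then to apply the following rules to non-empty sets $X\subseteq R$ for as long as possible.
\begin{description}
\item[Rule 1.] If $|X|\le c$ and $|N_R[X]|<\lambda|X|$, delete $N_R[X]$ from $R$.
\item[Rule 2.] If $|X|\le|R|/2$ and $|N_R(X)|<|X|/(8\ell)$, delete $N_R[X]$ from $R$.
\end{description}
Vertices deleted by the rules do not count as spent.

\begin{lemma}\label{lem:reservoir}
As long as at most $n/\ell^3$ vertices have been spent in total, the following hold after each spending.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $G[R]$ is an $8\ell$-expander, and $|V\setminus R|\le20n/\ell^2$.
\item\label{R2} Every ball of integer radius $j\ge0$ in $G[R]$ has at least $\min\{\lambda^j,\lambda c\}$ vertices.
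\item\label{R3} Any two vertices of $R$ are joined in $G[R]$ by a path with at most $4\log_qc+33\ell^2$ vertices.
\item\label{R4} At most $|U|/\ell$ terminals have no $F$-neighbour in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $X$ to which Rule~1 is ever applied are pairwise anticomplete, so their union is $c$-clustered. Hence Rule~1 deletes at most $\lambda n/q=n/\ell^3$ vertices in total.

Let $W$ be the union of the sets $X$ to which Rule~2 has been applied so far. Every vertex of $N(W)$ was spent, was deleted by Rule~1, or belonged to $N_R(X)$ in an application of Rule~2. Therefore
\begin{equation}\label{eq:W}
 |N(W)|\le\frac{2n}{\ell^3}+\frac{|W|}{8\ell}.
\end{equation}
We show by induction that $|W|\le16n/\ell^2$. If this holds before an application of Rule~2, then afterwards $|W|\le16n/\ell^2+n/2\le2n/3$. Lemma~\ref{lem:basic}(i) gives $|N(W)|\ge|W|/(4\ell)$, and \eqref{eq:W} restores the bound. Consequently
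\[
 |V\setminus R|\le\frac{2n}{\ell^3}+\Big(1+\frac1{8\ell}\Big)|W|\le\frac{20n}{\ell^2}.
\]
As Rule~2 no longer applies, \ref{R1} follows.

As Rule~1 no longer applies, every $X\subseteq R$ has $|N_R[X]|\ge\lambda\min\{|X|,c\}$. This gives \ref{R2}. In particular, a ball of radius $j_0=\lceil2\log_qc\rceil+1$ has at least $\lambda c\ge n/4^\ell$ vertices. By \ref{R1}, increasing the radius by $8\ell$ doubles the size of a ball or makes it exceed $|R|/2$. So all balls of radius $j_0+16\ell^2$ have more than $|R|/2$ vertices. Any two of them meet, which proves \ref{R3}.

Finally, a terminal with no $F$-neighbour in $R$ has at least $d/8$ of them in $V\setminus R$. Each vertex is an $F$-neighbour of at most $D$ terminals. So the number of such terminals is at most $\frac{20n}{\ell^2}\cdot\frac{8D}{d}=320\rho n/\ell^2\le|U|/\ell$.
\end{proof}

Call a terminal \emph{live} if it has an $F$-neighbour in $R$, and \emph{dead} otherwise. A dead terminal stays dead.

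We begin by spending $U$. Section~\ref{sec:pieces} will spend at most $15|U|$ further vertices, and Section~\ref{sec:branch} at most $\ell^3|U|/500$. The total is at most $\ell^3|U|\le16n/\ell^4\le n/\ell^3$, so Lemma~\ref{lem:reservoir} is available at every step.

\subsection{Merging terminals into pieces}\label{sec:pieces}

Put $J=\max\{0,\lfloor\log_qc\rfloor-5\}$ and $m=2^J$. Then $\log_qc\le J+6\le6m$, so
\begin{equation}\label{eq:paths}
 \text{the paths in \ref{R3} have at most $57\ell^2m$ vertices.}
\end{equation}
We can thus afford one such path for every $m$ terminals.

A \emph{piece} is a subset of $V\setminus R$ that induces a connected subgraph of $G$. The \emph{quotient} of a family of disjoint pieces is the multigraph on the pieces that has an edge or loop for each edge of $F[U]$ with both ends in their union. Put
\[
 M=|U|/m,\qquad\Delta=mD.
\]

\begin{lemma}\label{lem:pieces}
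By spending at most $15|U|$ vertices we can obtain a family of disjoint pieces, each containing exactly $m$ terminals, whose quotient is a simple graph with at most $M$ vertices, maximum degree at most $\Delta$, and at least $M\Delta/100$ edges.
\end{lemma}
\begin{proof}
Start with the terminals as one-vertex pieces, and perform rounds $j=0,\dots,J-1$. At the start of round $j$, every piece has $2^j$ terminals. Look for two pieces with $2^j$ terminals each such that
\begin{itemize}
\item their distance in the current quotient is at least $3$, and
\item some path in $G[R]$ with at most $2j+13$ vertices touches both.
\end{itemize}
Spend this path, and replace the two pieces by their union with it. The first condition keeps the quotient simple. Repeat until there is no such pair. Then end the round by discarding all pieces that still have only $2^j$ terminals. In total we spend at most $\sum_{j\ge0}(2j+13)|U|/2^{j+1}=15|U|$ vertices.

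Suppose that $b$ of the pieces discarded in round $j$ have a live terminal at that moment. Just before they are discarded, the quotient has maximum degree at most $2^{j+1}D$. So we can greedily select at least $b/(4^{j+2}D^2)$ of these pieces at pairwise distance at least $3$. For each selected piece, choose a neighbour in $R$. The balls of radius $j+6$ in $G[R]$ around these neighbours are disjoint, since otherwise the round would continue. As $\lambda^{j+5}\le q^{j+5}\le c$, each ball has at least $\lambda^{j+6}\ge16^jq^3$ vertices by \ref{R2}. The number of terminals in the $b$ pieces is therefore
\[
 2^jb\le\frac{2^j4^{j+2}D^2n}{16^jq^3}=2^{-j}\cdot\frac{16D^2n}{q^3}\le2^{-j}\cdot\frac{|U|}{2\ell}.
\]
Over all rounds this is at most $|U|/\ell$. The other discarded pieces contain only dead terminals, at most $|U|/\ell$ in total by \ref{R4}.

The graph $F[U]$ has at least $|U|D/64$ edges and maximum degree at most $D$. So the final quotient has at least $|U|D/64-2|U|D/\ell\ge M\Delta/100$ edges. The other two bounds are immediate.
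\end{proof}

\subsection{The branch sets}\label{sec:branch}

Split the pieces into \emph{left} and \emph{right} pieces so that the bipartite subgraph $Q$ of the quotient between the two sides has at least $M\Delta/200$ edges. A piece is \emph{free} if it has a live terminal and has not yet been chosen for a branch set. By \ref{R4}, at most $M/\ell$ pieces are ever without a live terminal. Define
\[
 \gamma=\begin{cases}1&\text{if }J=0,\\ \ell\log q&\text{if }J\ge1,\end{cases}
 \qquad r=\Big\lceil\sqrt{\gamma M/\Delta}\,\Big\rceil,\qquad
 s=\Big\lfloor\frac M{1000r}\Big\rfloor,\qquad s'=\Big\lceil\frac s\ell\Big\rceil .
\]
From $|U|\ge\rho n/64$ and $n\ge qc$ we get $\Delta/M\le128m^2d/n\le8m^2(\log q)/(\ell c)$. If $J=0$, then $m=1$ and $\log q\le2c$. If $J\ge1$, then $c\ge q^{J+5}\ge m^2q^5$. In both cases $\gamma\Delta/M\le16/\ell$. Hence $r\le2\sqrt{\gamma M/\Delta}$ and
\begin{equation}\label{eq:r}
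 r\Delta\le\frac{8M}{\sqrt\ell}\le\frac M{1000}.
\end{equation}
In particular $s\ge\lfloor\Delta\rfloor\ge\ell^2$, and so
\begin{equation}\label{eq:s}
 s'\le\frac{2s}\ell,\qquad s\ge\frac M{2000r}\ge\frac1{4000}\sqrt{\frac{M\Delta}\gamma}.
\end{equation}

We build disjoint connected sets $A_1,\dots,A_s$ from left pieces, and then $B_1,\dots,B_{s'}$ from right pieces. For each set we choose all the reservoir vertices that it needs, at most $\ell^3rm$ of them, and only then spend them. This spends at most $2s\ell^3rm\le\ell^3|U|/500$ vertices, as promised.

\subparagraph*{The left branch sets.}
For $A_i$ we choose $r$ free left pieces one after another. At any time, at most $M/\ell+sr\le M/\ell+M/1000$ left pieces are not free. By~\eqref{eq:r}, at most $M/1000$ right pieces are adjacent in $Q$ to a piece already chosen for $A_i$. At least
\[
 M\Delta\Big(\frac1{200}-\frac1\ell-\frac2{1000}\Big)\ge\frac{M\Delta}{400}
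\]
edges of $Q$ avoid both kinds of pieces. So some free left piece has at least $\Delta/400$ new neighbours, and we choose it next.

The $r$ chosen pieces together have at least $r\Delta/400$ neighbours in $Q$, which we call the \emph{$Q$-neighbours of $A_i$}. Each chosen piece has a neighbour in $R$. By~\eqref{eq:paths}, adding at most $57\ell^2rm$ vertices of $R$ to the pieces gives a connected set $A_i$.

\subparagraph*{Active sets.}
Each $B_j$ will use at most $r$ right pieces. So at most $M/\ell+s'r\le2M/\ell$ right pieces are ever not free. Call $A_i$ \emph{active} if at least $r\Delta/800$ of its $Q$-neighbours are free and at least half of its $rm$ terminals are live. A set that is not active never becomes active again.

A set $A_i$ that fails the first condition has at least $r\Delta/800$ $Q$-neighbours that are not free. Each right piece is a $Q$-neighbour of at most $\Delta$ of the disjoint sets $A_i$. So at most $1600M/(\ell r)$ sets fail the first condition. By \ref{R4}, at most $2M/(\ell r)$ fail the second. With~\eqref{eq:s}, it follows that at least $s/2$ of the sets $A_i$ are active at all times.

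\subparagraph*{The right branch sets.}
To build $B_j$, let $\mathcal A$ be the family of currently active sets. Draw $r$ free right pieces independently and uniformly, with repetition allowed. Call $A_i\in\mathcal A$ \emph{missed} if none of its $Q$-neighbours is drawn. This has probability at most
\[
 \Big(1-\frac{r\Delta}{800M}\Big)^r\le e^{-\gamma/800}.
\]
Fix a draw that misses at most $e^{-\gamma/800}|\mathcal A|$ sets. How we complete $B_j$ depends on $J$.

\begin{description}
\item[Case 1: $J=0$.]
Obtain $B_j$ by connecting the drawn pieces with at most $57\ell^2rm$ vertices of $R$. Then $B_j$ touches at least $(1-e^{-1/800})s/2\ge s/2000$ of the sets $A_i$. Contracting all the sets $A_i$ and $B_j$ gives a minor of average degree at least $s'/2000\ge2$. In this case $c<q^6$, so $s'\le n\le2^\ell q^7$ and $\log s'\le\ell\log q$. Theorem~\ref{thm:KT} gives $h(G)=\Omega(s'/\sqrt{\ell\log q})$.

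\item[Case 2: $J\ge1$.]
Now at most $s/q^4$ sets are missed. Each of them has at least $rm/2$ live terminals, and hence at least $rm/(2D)$ neighbours in $R$. Apply Lemma~\ref{lem:hit} in the $8\ell$-expander $G[R]$ to these neighbourhoods. It gives a connected subgraph $T$ of $G[R]$ that touches every missed set. Using $s\le|U|/(rm)$ and then $(rm)^2\ge|U|/D$, we get
\[
 \frac{|E(T)|}{rm}\le\frac{72\ell}{rm}\sqrt{\frac s{q^4}\cdot\frac{2Dn}{rm}}
 \le\frac{72\ell\sqrt{2Dn|U|}}{q^2(rm)^2}
 \le\frac{72\ell}{q^2}\sqrt{\frac{2D^3n}{|U|}}\le1 .
\]
The last step uses $D\le q\log q$ and $n/|U|\le64\ell^7$.

Obtain $B_j$ by connecting the drawn pieces to $T$ with $r$ paths as in~\eqref{eq:paths}. This takes at most $rm+1+57\ell^2rm\le\ell^3rm$ vertices of $R$, and $B_j$ touches every member of $\mathcal A$. At the end, at least $s/2\ge s'$ sets $A_i$ are still active, and each of them touches every $B_j$. Uniting each $B_j$ with a different one of these sets shows that $h(G)\ge s'$.
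\end{description}

By~\eqref{eq:s} and the choice of $\gamma$, both cases give
\[
 h(G)=\Omega\Big(\frac1\ell\sqrt{\frac{M\Delta}{\ell\log q}}\Big).
\]
Finally, $M\Delta=|U|D\ge\rho^2nd/32=\Omega(\ell^{-15}nq\log q)$. The factors $\log q$ cancel, and $h(G)=\Omega(\sqrt{nq}/\ell^9)$. For large $\ell_0$ this proves Proposition~\ref{prop:expander}.\qed

\section{The case of arbitrary graphs}\label{sec:general}

To find an expander we adapt the method of Koml\'os and Szemer\'edi~\cite{KS96}, with the ratio $|Y|/\alpha_c(Y)$ in place of the average degree.

\begin{lemma}\label{lem:extract}
Let $q\ge4$, and let $G$ be a non-empty graph with $\alpha_c(G)\le|V(G)|/q$. Then for some real $L\ge4$, the graph $G$ has an induced subgraph $G'$ on $n=Lqc/8$ vertices that is a $2(\log L)^2$-expander and satisfies $\alpha_c(G')\le2n/q$.
\end{lemma}
\begin{proof}
The function
\[
 w(z)=1+\frac1{\log\max\{2,\,8z/(qc)\}}
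\]
is non-increasing and takes values in $(1,2]$. Choose a non-empty $Y\subseteq V(G)$ that maximises $|Y|w(|Y|)/\alpha_c(Y)$, and let $\Lambda\ge q$ be the maximum. Put $G'=G[Y]$ and $n=|Y|$. Then $\alpha_c(G')\le2n/q<n$. This forces $\alpha_c(G')\ge c$, and so $L=8n/(qc)\ge4$.

Let $X\subseteq Y$ with $|X|\le n/2$, and put $X'=Y\setminus N[X]$, taking neighbourhoods in $G'$. Since $X$ and $X'$ are anticomplete, the choice of $Y$ gives
\[
 nw(n)=\Lambda\alpha_c(Y)\ge\Lambda\alpha_c(X)+\Lambda\alpha_c(X')\ge|X|w(n/2)+|X'|w(n).
\]
As $n=|X|+|N(X)|+|X'|$, we conclude that
\[
 2|N(X)|\ge w(n)|N(X)|\ge\Big(\frac1{\log L-1}-\frac1{\log L}\Big)|X|\ge\frac{|X|}{(\log L)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Take $G'$, $n$ and $L$ from Lemma~\ref{lem:extract}. Put $q'=q/2$, and let $\ell$ be the least integer that is at least $\max\{\ell_0,2(\log L)^2\}$. Then $G'$ is an $\ell$-expander with $\alpha_c(G')\le n/q'$ and $n\le2^\ell q'c$.

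If $q'\ge\ell^{100}$, then Proposition~\ref{prop:expander} gives $h(G')\ge\sqrt{nq'}/\ell^{10}$. Otherwise apply Theorem~\ref{thm:sep} with $t=h(G')+1$. As $G'$ has an edge, $3\le t\le2h(G')$. Comparing with Lemma~\ref{lem:basic}(ii), we get
\begin{equation}\label{eq:smallq}
 h(G')\ge\frac{\sqrt n}{336\ell}\ge\frac{\sqrt{nq'}}{336\ell^{51}}.
\end{equation}
Now $\sqrt{nq'}=q\sqrt{cL}/4$, and $\sqrt L/\ell^{51}$ is bounded below by a positive absolute constant because $\ell=O((\log L)^2)$. So $h(G)=\Omega(q\sqrt c)$ in both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holes}]
By~\eqref{eq:hole}, Theorem~\ref{thm:minor} applies with $q=n/(3c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
For (b), if $\sqrt c\ge154t$, then Observation~\ref{obs:large} gives $y_{t,c}\ge\sqrt c/(\sqrt c+154t)$. So assume $\sqrt c<154t$. Let $G\in\mathcal M_t$ and $q=|V(G)|/\alpha_c(G)$. It suffices to show that $q=O(t/\sqrt c)$, which is clear if $q<4$. Theorem~\ref{thm:DM} gives $q\le2t\le t^2$, and so $c\ge\log t\ge\frac12\log q$. Hence for $q\ge4$, Theorem~\ref{thm:minor} gives $t>\varepsilon q\sqrt c$.

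For (c), let $c'=\lceil\log t\rceil$. Cutting each component of a $c'$-clustered set down to at most $c$ vertices shows, by~(b), that
\[
 y_{t,c}\ge\frac c{c'}\,y_{t,c'}=\Omega\Big(\frac c{t\sqrt{\log t}}\Big).
\]
Also $y_{t,c}\ge1/(2t)$ by Theorem~\ref{thm:DM}. The geometric mean of these two bounds gives (c).
\end{proof}

\section{Other graph classes}\label{sec:other}

By Proposition~\ref{prop:grids}, graphs of genus $\Theta(t^2)$ are extremal in $\mathcal M_t$, up to constants, when $c\ge t^2$. For much smaller $c$ this is no longer so, and Lemma~\ref{lem:F} accounts for the difference.

\begin{proposition}
Let $\mathcal S_g$ be the class of graphs of orientable genus at most $g$. If $\log g\le c\le g/2$, then
\[
 x_{\mathcal S_g,c}=\Theta\Big(\sqrt{\frac cg\log\frac gc}\Big).
\]
\end{proposition}
\begin{proof}
For the upper bound, consider the random graph in Proposition~\ref{prop:random} with $n=qc$. With probability at least $\frac12$, its number of edges, and hence its genus, is at most $6q^2c\ln q$. With probability more than $\frac12$ it has $\alpha_c<3c$. Take the largest integer $q\ge4$ with $6q^2c\ln q\le g$. If there is none, then $g/c$ is bounded and there is nothing to prove.

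For the lower bound, let $G\in\mathcal S_g$ and $q=|V(G)|/\alpha_c(G)$. We may assume that $q$ exceeds a large constant, and must show that $g=\Omega(q^2c\log q)$. Since $h(G)=O(\sqrt g)$, Theorem~\ref{thm:DM} gives $q=O(\sqrt g)$, and so $c\ge\frac12\log q$. Take $G'$, $n$, $q'$ and $\ell$ as in the proof of Theorem~\ref{thm:minor}. If $q'\ge\ell^{100}$, then Lemma~\ref{lem:F} and Euler's formula give $g=\Omega(nq\log q/\ell)$. Otherwise \eqref{eq:smallq} gives $g=\Omega(n/\ell^2)=\Omega(nq\log q/\ell^{202})$. As $n/\ell^{202}=\Omega(qc)$, we are done.
\end{proof}

For $\mathcal M_t$ itself, the range $c<\log t$ remains. The exchange in Lemma~\ref{lem:F} removes fewer than $c$ vertices, so it cannot force more than $c$ neighbours in a largest $c$-clustered set. Still, the bound in Theorem~\ref{thm:main}(b) holds for $c=1$ by Theorem~\ref{thm:DM}, and we expect it to hold in between.

\begin{conjecture}
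There is a constant $C$ such that $y_{t,c}\ge\sqrt c/(\sqrt c+Ct)$ for all $t\ge5$ and all $c\ge1$.
\end{conjecture}

\end{document}
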